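\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{propo}[lemma]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{exa}[lemma]{Example}
\newtheorem{con}[lemma]{Conjecture}

\newcommand{\p}{\mathbb{P}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\f}{\mathbb{F}}
\newcommand{\n}{\mathbb{N}}
\newcommand{\oc}{{\mathcal O}}
\newcommand{\ls}{{\mathcal L}}
\newcommand{\es}{{\mathcal E}}
\newcommand{\dg}{\rightsquigarrow}

\begin{document}

\title[Points of equal multiplicity on rational scrolls]{Linear systems with many points of equal multiplicity on rational scrolls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimension of every linear system on a Hirzebruch surface $\f_n$ with $r\geq\binom{m+3}{2}$ general points of multiplicity $m$, for all $n$ and $m$. If $r-n$ is even, or if the degree on a fiber is not too close to $m$, we show that $r\geq Cm$ is enough, where $C$ is an absolute constant.
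\end{abstract}
\maketitle

\section{Introduction}

Fix $r$ general points on the complex Hirzebruch surface $\f_n$ and an integer $m\geq2$, and put $M=m(m+1)/2$. Let $F$ be a fiber and $H$ a section with $H^2=n$. For $a,b\geq0$, the curves of $|aF+bH|$ with multiplicity at least $m$ at each of the points form a linear system $\ls=\ls_n(a,b,m^r)$. We write $l(\ls)$ for its dimension and
\[
v(\ls)=\frac{(b+1)(2a+2+nb)}{2}-1-rM
\]
for its {\em virtual dimension}. The system is {\em special} if $l(\ls)>\max\{v(\ls),-1\}$.

Laface \cite{la} conjectured a description of the special systems and studied the case $m\leq3$. Dumnicki \cite{du} treated $m\leq8$ with the help of a computer, and Jacob and Sebastian \cite{js} proved the conjecture for $r\leq n+5$. For arbitrary $m$, Alexander and Hirschowitz \cite{ah} proved non-speciality in high degree on a fixed polarized variety, and Ro\'e \cite{ro} proved it in the plane for $r\geq4m^2$. The recent results on Nagata's conjecture and on Seshadri constants \cite{oa1,oa2} hold for all $m$, but they do not determine $l(\ls)$ when $v(\ls)$ is close to zero.

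We prove two results, valid for every $m$, whose bounds do not depend on $n$. On $\f_0$ we name the two rulings so that $a\geq b$.
\begin{itemize}
\item If $r\geq\binom{m+3}{2}$, every system with $b\geq m+2$ is non-special (Theorem \ref{main1}). For $b\leq m+1$ there is a closed formula for $l(\ls)$, so this is a complete classification. The bound is optimal up to $3m/2+O(1)$: for $m\geq8$ there is a special system with $b=m+2$ and $r=\lfloor m^2/2\rfloor+m-3$.
\item There is an absolute constant $C$ such that, for $r\geq Cm$, a system with $b\geq m$ is non-special if $r-n$ is even or if $b\geq m+2+Cm/\sqrt r$ (Theorem \ref{main2}). The order $m/\sqrt r$ is optimal. In particular Laface's conjecture holds whenever $r\geq Cm$ and $r-n$ is even.
\end{itemize}
For odd $r-n$ the classification contains counterexamples to the conjecture for every $m\geq3$. They are missing from \cite{la} and \cite{du}, whose main statements therefore need a correction; our proofs do not use those statements.

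We do not settle the whole range of $r$, which includes the homogeneous Segre--Harbourne--Gimigliano--Hirschowitz conjecture. Among the systems with $Cm\leq r<\binom{m+3}2$, we leave open those with $r-n$ odd and $m+2\leq b<m+2+Cm/\sqrt r$.

Section 2 recalls the conjecture and translates the problem into one about sets of monomials. Section 3 computes $l(\ls)$ for $b\leq m+1$ by elementary transformations. Section 4 lists the resulting special systems and gives the examples. In Section 5 we degenerate a set of monomials, without changing its cardinality, until its degree on a fiber is $m$ or $m+1$. The two theorems are proved in Section 6.

\section{Preliminaries}

Let $\Gamma_n\in|H-nF|$ be a section of self-intersection $-n$. We regard $\ls$ as a complete system on the blow-up of $\f_n$ at the $r$ points. If $\ls$ is not empty, subtract from it, as long as possible, a $(-1)$-curve or a copy of $\Gamma_n$ which meets the current system negatively. Then $\ls$ is called {\em $(-1)$-special} if the virtual dimension has increased at the end. Such a system is special. A nef system is never $(-1)$-special.

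\begin{con}[Laface \cite{la}]\label{conj}
Every special system on $\f_n$ is $(-1)$-special.
\end{con}

As in \cite{du0,du}, we work with sets of monomials. For a finite set $D\subset\z^2$, whose elements we call {\em cells}, let $V(D)$ be the span of the $x^iy^j$ with $(i,j)\in D$. Let $h(D,r)$ be the dimension of the space of elements of $V(D)$ with multiplicity at least $m$ at $r$ general points of $(\co^*)^2$. This number is invariant under translations and under $GL_2(\z)$. We call $D$ {\em non-special} for $r$ points if $h(D,r)=(|D|-rM)_+$, where $z_+=\max\{z,0\}$.

\begin{remark}\label{mono}
If $|D|=rM$ and $h(D,r)=0$, then every subset of $D$ and every finite set containing $D$ is non-special for $r$ points.
\end{remark}

A sequence of integers $\ell=(\ell_0,\dots,\ell_{N-1})$ defines the {\em diagram}
\[
Y(\ell)=\{(i,j): 0\leq j<N,\ 0\leq i<\ell_j\},
\]
and we put $h(\ell,r)=h(Y(\ell),r)$. The {\em steps} of a diagram are the differences $\ell_{j-1}-\ell_j$ between consecutive non-empty rows. The toric description of $\f_n$ gives
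\begin{equation}\label{toric}
l(\ls_n(a,b,m^r))+1=h(\ell,r),\qquad \ell_j=a+1+n(b-j),\quad 0\leq j\leq b.
\end{equation}

The next two degenerations are not new. Arguments of the same kind are used in the recent work on Nagata's conjecture, see \cite{oa2,ito,te}.

\begin{lemma}\label{compress}
Let $\ell_0\geq\ell_1\geq\cdots$ be the numbers of cells of $D$ on the lines of a fixed rational direction. Then $h(D,r)\leq h(\ell,r)$.
\end{lemma}

\begin{proof}
We may assume that the lines are horizontal. Put $x=\exp(u)$. If a row of $D$ has $d$ cells, then by Vandermonde's determinant the corresponding powers of $x$ span a space with a basis $u^k+O(u^{k+1})$, $0\leq k<d$. Replace $u$ by $\varepsilon u$, divide the $k$-th function by $\varepsilon^k$, and let $\varepsilon\to0$. By semicontinuity of the rank of the matrix of jets, $h$ does not decrease when each row is replaced by the interval $[0,d)$. The same operation on the columns then puts the rows in decreasing order.
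\end{proof}

For an integer $s\geq0$ let $\nu(c)$ be the number of cells of $Y(\ell)$ on the line $i+sj=c$. The {\em $s$-compression} of $\ell$ is the diagram $\ell'$ with
\[
\ell'_j=\#\{c:\nu(c)>j\}.
\]
We write $\ell\dg\ell'$ if $\ell'$ is obtained from $\ell$ by a sequence of compressions. Then the two diagrams have the same number of cells, and $h(\ell,r)\leq h(\ell',r)$ by Lemma \ref{compress} and an exchange of the coordinates.

Let $T_t=\{(i,j)\in\n^2: i<t(m-j)\}$. This set has $tM$ cells.

\begin{lemma}\label{corner}
If $D\subset\n^2$, then $h(D,k+t)\leq h(D\setminus T_t,k)$. In particular $h(T_t,t)=0$.
\end{lemma}

\begin{proof}
Place $t$ of the points at $(\varepsilon,0),\dots,(t\varepsilon,0)$ and put $\varphi=\prod_{q=1}^t(x-q\varepsilon)$. A polynomial $\sum f_j(x)y^j$ has multiplicity at least $m$ at these points if and only if $\varphi^{m-j}$ divides $f_j$ for all $j<m$. The remainders of these divisions depend polynomially on $\varepsilon$. For $\varepsilon=0$ they vanish exactly when no monomial of $T_t$ occurs.
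\end{proof}

By (\ref{toric}) and Remark \ref{mono}, it follows that all systems with $r\leq n$ and $b\geq m$ are non-special.

\begin{lemma}\label{gapless}
Let $\kappa\in\z^N$, with $N\geq m$, be a sequence whose consecutive terms differ by at most $1$, and let $\chi=\sum\kappa_j-kM$. If $\chi\leq-\binom{N-1}2$ then $h(\kappa,k)=0$. If $\chi\geq\binom{N-1}2$ then $h(\kappa,k)\leq\chi$.
\end{lemma}

\begin{proof}
Put $\kappa$ in decreasing order, subtract $(m,m-1,\dots,1,0,\dots,0)$, and reorder. Consecutive terms still differ by at most $1$. After $k$ such operations, Lemmas \ref{compress} and \ref{corner} give $h(\kappa,k)\leq\sum(\kappa'_j)_+$, where $\kappa'$ is a sequence of the same kind with sum $\chi$. If $\kappa'$ has a positive term, then $\chi\geq\sum_{j<N}(1-j)=1-\binom{N-1}2$. In the same way, a negative term forces $\chi\leq\binom{N-1}2-1$.
\end{proof}

\section{Elementary Transformations}

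We treat $b\leq m+1$ by the method of \cite[Section 4]{la}; for $n=0$ and $b\leq m$ see also \cite{cco}. Put
\[
(\alpha,\beta)=
\begin{cases}
(n-r,0)&\text{if } r\leq n,\\
(\lceil\frac{n-r}2\rceil,\lfloor\frac{n-r}2\rfloor)&\text{if } r\geq n,
\end{cases}
\]
and
\[
\Phi(a,b)=\sum_{i=0}^b\big(a+1+i\alpha+(b-i)\beta\big)_+ .
\]

\begin{propo}\label{formula}
For $\ls=\ls_n(a,b,m^r)$ one has
\[
l(\ls)+1=
\begin{cases}
\Phi(a-(m-b)r,\,b)&\text{if } b\leq m,\\
\max\{\Phi(a+r,m+1)-r,\ \Phi(a+n,m)\}&\text{if } b=m+1.
\end{cases}
\]
\end{propo}

\begin{proof}
Let $\pi:\f_n\to\p^1$ be the ruling, $I$ the ideal of the $r$ points, and $\es=\pi_*(I(H))\subset\oc(n)\oplus\oc$. Each general point lowers by one the degree of a summand of maximal degree, so $\es\cong\oc(\alpha)\oplus\oc(\beta)$.

Near one of the points choose a coordinate $x$ on the base and an affine coordinate $y$ on the fibers, with the point at the origin and $\Gamma_n$ at $y=\infty$. Then $\es$ has the local basis $x,y$. For $b\leq m$ the sheaf $\pi_*(I^m(bH))$ has the local basis $x^{m-i}y^i$, $0\leq i\leq b$. Hence it is ${\rm Sym}^b\es\otimes\oc(-(m-b)r)$, which gives the first formula.

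For $b=m+1$ the local basis has the further element $y^{m+1}$. After multiplication by $x$, we get the sections of ${\rm Sym}^{m+1}\es$ whose coefficient of $y^{m+1}$ vanishes at $x=0$. Let $\f'=\p(\es)$ be the elementary transform of $\f_n$ at the $r$ points, and let $\Gamma'$ be the image of $\Gamma_n$. We have identified $\ls$ with the curves of a complete system $|L'|$ on $\f'$ which pass through $r$ points $q_i\in\Gamma'$. Here $h^0(L')=\Phi(a+r,m+1)$. Moreover $h^0(L'-\Gamma')=\Phi(a+n,m)$, since the curves containing $\Gamma'$ correspond to $\ls-\Gamma_n=\ls_n(a+n,m,m^r)$.

Thus $l(\ls)+1$ is at least the stated maximum. This value is attained when the $q_i$ are general on the irreducible curve $\Gamma'$. Any $r$ distinct points of $\Gamma'$ arise from some configuration on $\f_n$, because the elementary transformations at these points turn $\Gamma'$ into a section of self-intersection $-n$. Semicontinuity gives the equality.
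\end{proof}

\section{Special Systems}

\begin{propo}\label{list}
Let $r\geq n$ and $b\leq m+1$. If $r-n$ is odd, write $r=n+2e+1$, and if moreover $b=m+1$, assume $r\geq M$. Then $\ls_n(a,b,m^r)$ is special exactly in the cases of the following table.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccl}\hline
$b$ & $r-n$ & Condition\\ \hline
$\leq m-2$ & any & $a\geq(m-b)r+b\lfloor(r-n)/2\rfloor$\\
$m-1,\ m$ & odd & $2\leq b(e+1)-a+(m-b)r\leq b$\\
$m+1$ & odd & $3\leq c\leq m$ and $a\leq\binom c2-2$,\\
 & & where $c=m(e+1)-a-n$\\ \hline
\end{tabular}
\end{center}
\end{propo}

\begin{proof}
Let $\chi=v(\ls)+1$, and let $\tilde\Phi$ be the sum defining $\Phi$ without the positive parts. For $b\leq m$ we have $\tilde\Phi(a-(m-b)r,b)=\chi+r\binom{m-b}2$. So for $b\leq m-2$ the system is special if and only if the sum has a positive term. For $b=m-1,m$ it is special if and only if the sum has terms of both signs. These are the first two rows.

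For $b=m+1$ we have $\tilde\Phi(a+r,m+1)-r=\chi$ and $\tilde\Phi(a+n,m)=\chi-a-1$. If $r-n$ is even, each sum has equal terms, and $\ls$ is non-special. If $r-n$ is odd, the terms are consecutive integers. When the first sum has a negative term, $\Phi(a+r,m+1)\leq M\leq r$; so the first entry of the maximum never exceeds $\chi_+$. The terms of the second sum are $1-c,\dots,m+1-c$. Hence $\Phi(a+n,m)>\chi_+$ if and only if $2\leq c\leq m$ and $\binom c2>a+1$.
\end{proof}

Taking $n=0$, we see that {\em a rectangle with $m+1$ or $m+2$ rows is non-special for any even number of points}.

\begin{exa}\label{examples}
Let $r=n+2e+1$ and let $E$ be the $(-1)$-curve in $\ls_n(e,1,1^r)$, so that $\Gamma_n\cdot E=e$. If $\mu\geq1$ and $a=me-\mu n\geq0$, the divisor $\mu\Gamma_n+mE$ belongs to $\ls=\ls_n(a,m+\mu,m^r)$, and
\[
v(\ls)=\mu(a+1)+n\binom\mu2-\binom m2 .
\]
The system is special if this number is negative. It is nef if $\ls\cdot E=\mu e-m\geq0$. Both conditions hold in the following cases, which are therefore counterexamples to Conjecture \ref{conj}.
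\begin{itemize}
\item[(i)] $\mu=1$, $e\geq m\geq3$ and $n=me$. Here $r$ is arbitrarily large for fixed $m$. The first instance is $\ls_9(0,4,3^{16})$, with $v=-2$.
\item[(ii)] $\mu=2$, $m\geq8$, $e=m-2$ and $n=\lfloor m^2/2\rfloor-m$. Then $v=2-m/2$ for even $m$ and $v=(7-m)/2$ for odd $m$. Here $b=m+2$ and $r=\lfloor m^2/2\rfloor+m-3$.
\item[(iii)] $e\geq3$, $n=e^2$ and $m=\mu e$. Then $v=\mu(1-\binom e2)$, $r=(e+1)^2$ and $b-m=\mu>m/\sqrt r$. Both $\mu$ and $r/m$ can be arbitrarily large.
\end{itemize}
Cases (ii) and (iii) prove the two claims of optimality in the Introduction.
\end{exa}

\section{Degeneration of Diagrams}

We now make a diagram flatter and flatter. The use of a sequence of staircases of increasing slope is suggested by Ro\'e's work \cite{ro} on the plane, where it is the scheme of points that degenerates. The first lemma deals with the end of the process. Its Wronskian argument is the one behind the transversality lemma of Ciliberto and Miranda \cite{cm}.

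\begin{lemma}\label{last}
Let $\ell\in\n^{m+2}$ have sum $rM$, let $t\geq1$, and suppose that $\kappa_j=\ell_j-t(m-j)\geq0$ for $0\leq j\leq m+1$. Then $k=r-t\geq0$ and
\begin{equation}\label{sums}
\sum_{j\leq m+1}\kappa_j=kM+t,\qquad \sum_{j\leq m}\kappa_j=kM-\ell_{m+1}.
\end{equation}
If $h(\kappa,k)\leq t$ and $h((\kappa_0,\dots,\kappa_m),k)=0$, then $h(\ell,r)=0$.
\end{lemma}

\begin{proof}
We have $T_t\subset Y(\ell)$, so $t\leq r$, and (\ref{sums}) is immediate. The map $(i,j)\mapsto(i-t(m-j),j)$ sends $Y(\ell)\setminus T_t$ onto the set $D$ obtained from $Y(\kappa)$ by deleting the first $t$ cells of row $m+1$. By Lemma \ref{corner} it is enough to show that $h(D,k)=0$.

Let $K\subset V(Y(\kappa))$ be the subspace defined by $k$ general points. By hypothesis, the coefficient of $y^{m+1}$ embeds $K$ in $\co[x]$, and $\dim K\leq t$. The space $V(Y(\kappa))$ is invariant under translations of $x$. After a general translation, the Wronskian of the image of $K$ does not vanish at $x=0$. Then no non-zero element of the image is divisible by $x^t$, that is, $K\cap V(D)=0$.
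\end{proof}

In an $s$-compression, row $j$ meets the lines $i+sj=c$ with $sj\leq c<z_j$, where $z_j=\ell_j+sj$. We say that the row {\em starts} at $sj$ and {\em ends} at $z_j$. Thus $\nu(c)-\nu(c-1)$ is the number of rows starting at $c$ minus the number of rows ending at $c$.

\begin{lemma}\label{window}
Let $s\geq2$, and let $\ell$ consist of $N$ non-empty rows, with steps in $[s-1,s+1]$. Its $s$-compression $\ell'$ has $N'\leq N$ non-empty rows, and:
\begin{itemize}
\item[(i)] the steps of $\ell'$ lie in $[s,s+2]$, and if $s\geq3$ two consecutive steps are not both equal to $s+2$;
\item[(ii)] if $N'<N$, the last non-empty row has length at most $s+1$;
\item[(iii)] $\ell'_j\geq s-j$ for $j\leq N-2$.
\end{itemize}
\end{lemma}

\begin{proof}
Consecutive ends $z_j$ differ by at most $1$, so they fill an interval $[z,z']$. On $[0,z)$ the function $\nu$ is non-decreasing. It takes each of the values $1,\dots,N'-1$ exactly $s$ times, where $N'=\nu(z-1)$, and it takes the value $N'$ at most $s$ times if $N'<N$.

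At each $c\in[z,z']$ at least one row ends and at most one starts, and $\nu(c)=0$ for $c\geq z'$. So $\nu$ is non-increasing from $z-1$ on. Moreover, for $c\geq z$, an equality $\nu(c)=\nu(c-1)>0$ forces $s\mid c$. Hence from $z-1$ on each positive value is taken at most twice, and two consecutive values are both taken twice only if $s=2$. Since $\ell'_{j-1}-\ell'_j=\#\{c:\nu(c)=j\}$, this proves (i) and (ii).

Finally $z\geq z_{N-1}-(N-1)\geq(s-1)(N-1)+1$. For $j\leq N-2$ this gives $\ell'_j\geq z-sj\geq s-j$.
\end{proof}

These two lemmas lead to the quadratic bound. For the linear bound we must follow the compressions exactly. For $t\geq0$ and $\lambda\in\n^N$, let $[t;\lambda]$ be the diagram
\[
\ell_j=\lambda_j+t(N-1-j),\qquad 0\leq j<N.
\]
Its last row may be empty. Unless otherwise stated, $\lambda$ is non-increasing. Its {\em spread} is $\sigma(\lambda)=\max\lambda-\min\lambda$, and its {\em gaps} are the numbers $\lambda_{j-1}-\lambda_j$. For constant $\lambda$, part (ii) below reflects the specialization of $\f_t$ to $\f_{t+2f}$.

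\begin{lemma}\label{shift}
Let $\lambda\in\n^N$.
\begin{itemize}
\item[(i)] If $\lambda$ is in any order and $\lambda^\downarrow$ is its decreasing rearrangement, then $[t;\lambda]\dg[t;\lambda^\downarrow]$.
\item[(ii)] If the gaps are at most $f$ and $\lambda_{N-1}\geq f(N-1)$, then $[t;\lambda]\dg[t+2f;\lambda']$, where $\lambda'_j=\lambda_j-f(N-1)$.
\item[(iii)] If $\sigma(\lambda)<(N-1)/2$ and $\lambda_{N-1}\geq N-1$, then $[t;\lambda]\dg[t+2;\lambda']$, where $\lambda'\in\n^N$ has gaps at most $1$ and $\sigma(\lambda')\leq\sigma(\lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In the $t$-compression all rows start at or before $t(N-1)$, and row $j$ ends at $t(N-1)+\lambda_j$. So $\nu(c)>j$ if and only if $tj\leq c<t(N-1)+\lambda_j^\downarrow$.

(ii) We have $[t;\lambda]=[t+f;\xi]$, where $\xi_j=\lambda_j-f(N-1-j)$ is non-negative and non-decreasing. By (i) we may reverse $\xi$. The result is $[t+2f;\lambda']$ with $\lambda'$ in reverse order, and we apply (i) again.

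(iii) Define $\xi$ as above, with $f=1$. Its minimum is attained at an index at most $\sigma(\lambda)$, and its maximum at an index at least $N-1-\sigma(\lambda)$, hence later. Since $\xi_{j+1}\leq\xi_j+1$, all intermediate values occur, and $\xi^\downarrow$ has gaps at most $1$. Also $\lambda_{N-1}-j\leq\xi^\downarrow_j\leq\lambda_0-j$. So the sequence $\xi_j^\downarrow-(N-1-j)$ is non-negative, increases by $0$ or $1$ at each index, and has spread at most $\sigma(\lambda)$. We conclude as in (ii).
\end{proof}

The next lemma removes one row. Up to a constant, its effect on $\lambda$ is to raise the smallest entries.

\begin{lemma}\label{drop}
Let $f\geq1$ and $N\geq2$. Suppose that the gaps of $\lambda$ are at most $f$, that $\lambda_0\leq f(N-1)$ and that $t\geq f(N-2)$. Let $i\leq N-2$ be the largest index with $\lambda_i\leq f(N-1-i)$. Then $[t;\lambda]\dg[t+2f;\lambda']$, where $\lambda'\in\n^{N-1}$ is obtained by adding $t-f(N-2)$ to each of the numbers
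\begin{equation}\label{new}
\lambda_0,\ \dots,\ \lambda_{i-1},\ \rho,\ \lambda_{i+2}+f,\ \dots,\ \lambda_{N-1}+f
\end{equation}
and reordering. Here $\lambda_i\leq\rho\leq\lambda_{i+1}+f$. The gaps of $\lambda'$ are at most $f$, and $\sigma(\lambda')\leq\max\{\sigma(\lambda),f\}$.
\end{lemma}

\begin{proof}
Take the $s$-compression $\ell'$ with $s=t+f$. The last row starts at $c_0=s(N-1)$, and $z_j-c_0=\lambda_j-f(N-1-j)$. So the ends are non-decreasing, and
\[
s(N-2)\leq z_0\leq z_i\leq c_0\leq z_{i+1}.
\]
In particular $\nu\leq N-1$. Let $j\leq N-2$ and $k=N-2-j$. For $c<c_0$ we have $\nu(c)>j$ if and only if $sj\leq c<z_k$. For $c\geq c_0$ the condition is $c<z_{k+1}$. Hence $\ell'_j+sj$ equals $z_k$ if $k<i$, equals $z_{k+1}$ if $k>i$, and equals $z_i+z_{i+1}-c_0$ if $k=i$. Since
\[
z_k-sj=\lambda_k+t-f(N-2)+(t+2f)k,
\]
we obtain (\ref{new}), with $\rho=\lambda_i+(z_{i+1}-c_0)=\lambda_{i+1}+f-(c_0-z_i)$. We reorder by Lemma \ref{shift}(i). Consecutive terms of (\ref{new}) differ by at most $f$, and all terms lie between $\min\{\lambda_i,\lambda_{N-1}+f\}$ and $\max\{\lambda_0,\lambda_i+f\}$. This gives the last two claims.
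\end{proof}

\begin{propo}\label{even}
Let $[t;\lambda]$ have $rM$ cells, where $\lambda\in\n^N$ and $\sigma(\lambda)\leq1$. If $m+1\leq N\leq t+2$ and $t\equiv r\pmod2$, then $h([t;\lambda],r)=0$.
\end{propo}

\begin{proof}
As long as $N>m+1$, apply Lemma \ref{shift}(ii) if $\lambda_{N-1}\geq N-1$, and Lemma \ref{drop} otherwise, in both cases with $f=1$. The hypotheses are preserved, and we arrive at $N=m+1$. Now the mean of $\lambda$ is the integer $m(r-t)/2$, so $\lambda$ is constant. Lemma \ref{shift}(ii) with $f=(r-t)/2$ leads to $T_r$, and Lemma \ref{corner} applies.
\end{proof}

A larger spread can be allowed if there are enough rows to remove.

\begin{propo}\label{level}
Let $m\geq100$, $r\geq10^6m$ and $f=\lfloor r/(1000m)\rfloor$. Let $[t;\lambda]$ have $rM$ cells, where $t\equiv r\pmod2$ and $\lambda\in\n^N$ has gaps at most $3$. If
\[
m+3+6\lceil\sigma(\lambda)/f\rceil\leq N\leq3m,
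\]
then $h([t;\lambda],r)=0$.
\end{propo}

\begin{proof}
The letters $t,\lambda,N$ will refer to the current diagram. No operation below lowers $t$ or changes its parity. Note that $f\geq1000$.

{\em Step I}. Apply Lemma \ref{shift}(ii), with $3$ in place of $f$, until $\lambda_{N-1}<3(N-1)$. Then $\lambda_0<6(N-1)$, and $rM\leq(t+12)\binom N2\leq9(t+12)M$. Hence
\[
t\geq r/10\geq100mf.
\]
Now apply Lemma \ref{drop}. After this and every later application of that lemma, the gaps are at most $f$, the spread is at most $\max\{9m,f\}$, and all entries are at least $97mf$.

{\em Step II}. Let $N\geq m+3$ and $\theta\in\{1/4,3/4\}$. By Lemma \ref{shift}(ii) we may subtract $f'(N-1)$ from all entries, where $f'=\lfloor(\lambda_{N-1}-\theta fN)/(N-1)\rfloor\geq f$. Since $N+\max\{9m,f\}\leq fN/50$, all entries then lie between $\theta fN$ and $(\theta+1/50)fN$. Next we apply Lemma \ref{drop}. We call these two operations a {\em $\theta$-move}. The index $i$ of the lemma satisfies
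\[
\theta N-1\leq N-2-i\leq(\theta+1/50)N.
\]
Disregard the constants added to all entries. Then a $1/4$-move raises the $q$ smallest entries by $f$, where $N/5\leq q\leq N/3$, and replaces the next two, $\lambda_{i+1}$ and $\lambda_i$, by one number in $[\lambda_i,\lambda_{i+1}+f]$. Subtracting $f$ from (\ref{new}), we see that a $3/4$-move has the same description in terms of $-\lambda$.

{\em Step III}. We claim that, if $\sigma(\lambda)\geq12f$ and $N\geq m+8$, six suitable moves lower the spread by at least $f$. Let $A$ and $B$ be the minimum and the maximum, and $N_0$ the number of entries, before these moves. By symmetry we may assume that at least $N_0/2$ entries are at most $(A+B)/2$. We make six $1/4$-moves, again disregarding constants.

After $k\leq5$ moves, at least $N_0/2-k\geq N_0/3+1$ entries are at most $(A+B)/2+kf$. So the entries created by the next move are at most $(A+B)/2+6f\leq B$, and no entry ever exceeds $B$. On the other hand, each move either leaves no entry below $A+f$, or lowers the number of such entries by at least $(N_0-5)/5$. After six moves none is left. This proves the claim.

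{\em Step IV}. By the hypothesis on $N$, we can repeat Step III until the spread is at most $12f$. Further moves preserve this bound, and we stop when $N=m+2$. In the notation of Lemma \ref{last}, $\kappa_j=\lambda_j+t$ has spread at most $12f$, and $k=r-t$ is even. Both $t$ and $\ell_{m+1}=\lambda_{m+1}$ exceed $12f(m+2)$. By (\ref{sums}), the diagram $Y(\kappa)$ contains a rectangle with $m+2$ rows and at least $kM$ cells, and its first $m+1$ rows lie in a rectangle with $m+1$ rows and at most $kM$ cells. These rectangles are non-special for $k$ points by Proposition \ref{list}. So Lemma \ref{last} applies.
\end{proof}

It remains to change the parity of $t$. The constants implied by $O(\cdot)$ are absolute.

\begin{lemma}\label{parity}
Suppose that $r\leq m^2$ and that $r/m$ exceeds a suitable absolute constant. Let $[t;\lambda]$ have $rM$ cells, where $\lambda\in\n^N$, $m<N\leq3m$, $\sigma(\lambda)\leq1$ and $\lambda_{N-1}<N-1$. Then $r/10\leq t\leq r$, and $[t;\lambda]\dg[t';\lambda']$, where $t'-t$ is odd, $\lambda'\in\n^{N'}$ has gaps at most $2$, and
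\[
\sigma(\lambda')=O(\sqrt r),\qquad 0\leq N-N'=O(m/\sqrt r).
\]
\end{lemma}

\begin{proof}
The bounds on $t$ follow from $t\binom N2\leq rM\leq(t+2)\binom N2$. Put
\[
\Lambda=\lambda_{N-1}+t(N-1),\quad q=\lceil N/\sqrt t\,\rceil,\quad N'=N-1-q,
\]
and let $s=\lceil(\Lambda+1)/N'\rceil$ and $g=s-t\geq1$. Since $m\leq t\leq m^2$, we have $q+1=O(m/\sqrt t)$, $N'\geq N/2$, and
\[
g=tq/N'+O(1)=\sqrt t+O(t/m).
\]
Therefore $g=O(\sqrt t)$ and $g^2/t=1+O(\sqrt t/m)$.

Let $\ell'$ be the $s$-compression, and let $\eta(i)$ be the height of column $i$ of $[t;\lambda]$. If $(i,j)$ is a cell with $i\geq s$, then $(i-s,j+1)$ is also a cell. So a line of the compression has more than $j$ cells if and only if it has a cell with $js\leq i<(j+1)s$, and
\[
\ell'_j=\sum_{js\leq i<(j+1)s}\eta(i).
\]
As $\Lambda+1\leq N's\leq\Lambda+N'$, we get $\ell'_j=0$ for $j\geq N'$, and $\ell'_{N'-1}\geq s-N'$.

For $0\leq i<\Lambda+t$ we have $\eta(i)=\lceil(\Lambda-i)/t\rceil$, except that $\eta(i)$ may be larger by one when $i\equiv\Lambda\pmod t$. The difference $\lceil(\Lambda-i)/t\rceil-(\Lambda-i)/t$ lies in $[0,1)$ and has period $t$. Summing over $s=t+g$ consecutive values of $i$, we find
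\[
\ell'_j=\gamma-js^2/t+O(g)\qquad(0\leq j<N'),
\]
with $\gamma$ independent of $j$. Now $s^2/t=t_1+O(\sqrt t/m)$, where $t_1=t+2g+1$. So the numbers $\ell'_j-t_1(N'-1-j)$ have spread $O(\sqrt t)$, and they are at least $s-N'-O(\sqrt t)\geq N'$.

There is an absolute constant $\delta>0$ such that this spread is less than $(N'-1)/2$ whenever $r\leq\delta m^2$. In that case Lemma \ref{shift}(i) and (iii) finish the proof, with $t'=t_1+2$. If $r>\delta m^2$, no compression is needed: we take instead $N'=N$, $t'=t-1$ and $\lambda'_j=\lambda_j+N-1-j$, whose spread is at most $3m=O(\sqrt r)$.
\end{proof}

\section{The Main Theorems}

In this section we assume $a\geq b$ when $n=0$. In that case Lemma \ref{shift}(ii) compresses the diagram of $\ls_0(a,b,m^r)$ to that of $\ls_2(a-b,b,m^r)$. So in the proofs we may take $n\geq1$.

Order the cells of the strip $i\geq0$, $0\leq j\leq b$ first by the weight $i+nj$ and then by $j$. Let $D_r$ be the set of the first $rM$ cells. It is a diagram whose steps are $n$ or $n+1$. The diagram $Y$ of (\ref{toric}) is also an initial segment for this order, so one of $D_r$ and $Y$ contains the other. By Remark \ref{mono}, the system is non-special if $h(D_r,r)=0$. We put $\chi=|Y|-rM$.

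\begin{teo}\label{main1}
Let $m\geq2$ and $r\geq\binom{m+3}2$. For every $n$, all systems $\ls_n(a,b,m^r)$ with $b\geq m+2$ are non-special. The dimensions of the remaining systems are given by Proposition \ref{formula}.
\end{teo}

\begin{proof}
{\em Step I}. We reduce to proving $h(\ell,r)=0$ for a diagram $\ell$ with $rM$ cells, at least $m+3$ non-empty rows, and steps in $[s_0-1,s_0+1]$ for some $s_0\geq2$.

If $\chi\leq0$, then $D_r\supset Y$ is such a diagram, with $s_0=n+1$. If $\chi>0$, we may increase $r$ until $0\leq\chi<M$, because a subset of independent conditions is independent. For $n=1$ we use $D_r$ again: it contains the cell $(0,m+2)$, since $rM\geq\binom{m+4}2$. For $n\geq2$, write $\chi$ as a sum of distinct integers between $1$ and $m$, and for each summand $p$ shorten the first $p$ rows of $Y$ by one cell. The resulting subdiagram has $b+1$ non-empty rows and steps $n-1$ or $n$, so we take $s_0=n$.

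{\em Step II}. Apply the $s$-compressions for $s=s_0,s_0+1,\dots$ in turn. By Lemma \ref{window}(i), the hypothesis of that lemma holds each time. The steps grow and the number of cells is fixed, so there is a first $s$ for which the result $\ell'$ has at most $m+2$ non-empty rows. Put $u=\ell'_{m+1}\geq0$. Lemma \ref{window} gives $s-m-1\leq u\leq s+1$ and
\begin{equation}\label{area}
rM\leq(m+2)u+(s+2)\binom{m+2}2,
\end{equation}
with strict inequality if $s\geq3$.

Using $u<s+2$ in (\ref{area}), we get $rM<(s+2)\binom{m+3}2$, and so $s+1\geq M$. Using instead $s\leq u+m+1$, which is strict if $s=2$, we get
\[
rM<(u+m+1)\binom{m+3}2 .
\]
Hence $u\geq M-m=\binom m2$. In particular $\ell'$ has exactly $m+2$ non-empty rows.

{\em Step III}. Put $t=s+1$ and $\kappa_j=\ell'_j-t(m-j)$. The steps of $\ell'$ lie in $[t-1,t+1]$, so consecutive terms of $\kappa$ differ by at most $1$. Since $\kappa_{m+1}=u+t\geq m+1$, all terms are non-negative. We have $t\geq\binom{m+1}2$ and $u\geq\binom m2$. Thus (\ref{sums}) and Lemma \ref{gapless}, with $N=m+2$ and with $N=m+1$, give
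\[
h(\kappa,r-t)\leq t,\qquad h((\kappa_0,\dots,\kappa_m),r-t)=0.
\]
By Lemma \ref{last}, $h(\ell,r)\leq h(\ell',r)=0$.
\end{proof}

\begin{teo}\label{main2}
There is an absolute constant $C$ with the following property. Let $b\geq m\geq2$ and $r\geq Cm$. Then, for every $n$, the system $\ls_n(a,b,m^r)$ is non-special if $r-n$ is even or if $b\geq m+2+Cm/\sqrt r$.
\end{teo}

\begin{proof}
The case $r\leq n$ was settled after Lemma \ref{corner}. By Proposition \ref{list} and Theorem \ref{main1} we may also assume $b\geq m+2$ and $r<\binom{m+3}2$. Taking $C\geq10^6$, we then have $m\geq100$ and $r\leq m^2$.

Let $c$ be the weight of the first cell not in $D_r$, and let $N=\min\{b,\lfloor c/n\rfloor\}+1$. Then $D_r=[n;\lambda]$, where $\lambda\in\n^N$ and each $\lambda_j$ equals $c-n(N-1)$ or exceeds it by one. The cells of weight less than $nm$ form $T_n$, and $r\geq n$. Hence $c\geq nm$ and $N\geq m+1$. We distinguish three cases.

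$\bullet$ {\em $N\geq2m+2$}. Here $D_r$ has more than $2m$ non-empty rows. Apply the $s$-compressions for $s=n+1,n+2,\dots$ until at most $2m$ are left. By Lemma \ref{window}(i) and (ii), $rM\leq(s+2)\binom{2m+1}2$, so $s\geq2m$. By part (iii) of that lemma, exactly $2m$ rows are left. Choose $t\in\{s-1,s\}$ with $t\equiv r\pmod2$. The diagram is then $[t;\lambda']$, where $\lambda'\in\n^{2m}$ has gaps at most $3$ and spread at most $6m$. Proposition \ref{level} gives $h(D_r,r)=0$.

$\bullet$ {\em $N\leq2m+1$ and $r-n$ even}. Apply Lemma \ref{shift}(ii) with $f=1$ until the last entry is less than $N-1$. The slope $t$ of the new diagram satisfies $t\equiv r\pmod2$, and $t\geq r/10\geq N$ by the first assertion of Lemma \ref{parity}. Proposition \ref{even} gives $h(D_r,r)=0$. The theorem is now proved for even $r-n$.

$\bullet$ {\em $N\leq2m+1$ and $r-n$ odd}. If $\chi\geq M$, the result follows from the even case with $r+1$ points. So let $\chi<M$. We first show that $N\geq b-5m/\sqrt r$. Suppose $N\leq b$. Then $\lambda_j\leq n$ for all $j$, so $rM\leq n\binom{N+1}2$ and $n\geq r/9$. Also $D_r\subset Y$, and the rows $N,\dots,b$ of $Y$ lie outside $D_r$. Thus $n\binom{b+1-N}2\leq\chi<m^2$, which gives the claim. It follows that
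\[
N\geq m+(C-5)m/\sqrt r .
\]
As in the previous case, we reduce to a last entry less than $N-1$. Lemma \ref{parity} then gives $D_r\dg[t';\lambda']$ with $t'\equiv r\pmod2$. Let $f$ be as in Proposition \ref{level}. Since $r\leq m^2$, both $N-N'$ and $3+6\lceil\sigma(\lambda')/f\rceil$ are $O(m/\sqrt r)$, with constants independent of $C$. So for large $C$ that proposition applies, and $h(D_r,r)=0$.
\end{proof}

\begin{remark}
Conjecture \ref{conj} follows for homogeneous systems with $r\geq Cm$ and $r-n$ even. For $r<n$ it is contained in \cite{js}. For $r\geq n$, a special system has $b<m$ by Theorem \ref{main2}. Subtracting the fibers through the points leaves $\ls_n(a-(m-b)r,b,b^r)$, which is non-special by Proposition \ref{formula}. Further subtractions do not lower the virtual dimension, so the system is $(-1)$-special.
\end{remark}

\end{document}
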